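\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Hunt's Hypothesis (H) and the Necessity of Resolvent Densities
for L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad It is an old problem to describe the L\'evy
processes that satisfy Hunt's hypothesis (H). The Kanda-Forst theorem and its
extensions assume that resolvent densities exist. We prove that this
assumption is necessary: a real L\'evy process satisfying (H) is compound
Poisson or has resolvent densities, provided that the singular continuous part
of its L\'evy measure is finite. For such processes the known energy criterion
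thus becomes a characterization of (H), and a symmetric one satisfies (H) if
and only if it is compound Poisson or has transition densities. The reason is
that, for a discrete L\'evy measure, the elapsed time is a Borel function of
the position for as long as the process remains singular. We prove the
corresponding theorem on $\R^n$ and show that the proviso cannot be dropped.
We also show that (H) can fail for the sum of two independent symmetric
processes satisfying (H), and that it fails for the generic L\'evy process in
the sense of Baire.

\tableofcontents

\section{Introduction}

A Markov process satisfies Hunt's hypothesis (H) if all of its semipolar sets
are polar. Under duality assumptions, (H) is another form of the bounded
maximum principle and of several other principles of potential theory (see the
survey \cite{HS21}).

Getoor conjectured that essentially all L\'evy processes satisfy (H), and
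deciding which of them do has long been a central problem of the subject
(cf.\ \cite[page 70]{B96}). Recently, Sun \cite{Su26a,Su26b} constructed
driftless subordinators with smooth densities that fail (H), and showed that
(H) is not preserved by independent sums.

To describe what is known, let $X=(X_t)_{t\ge0}$ be a L\'evy process on $\R^n$
started at $0$, with $E[e^{i\langle z,X_t\rangle}]=e^{-t\psi(z)}$ and
$$
\psi(z)=i\langle a,z\rangle+\frac12\langle z,Qz\rangle+\int_{\R^n}
\left(1-e^{i\langle z,x\rangle}+i\langle z,x\rangle1_{\{|x|<1\}}\right)\mu(dx).
$$
Denote by $\rho_t$ the law of $X_t$, and put
$$
U_s:=\int_s^\infty e^{-t}\rho_t\,dt\quad(0\le s\le\infty),\qquad U:=U_0 .
$$
We write $\hat\nu$ for the Fourier transform of a finite measure $\nu$. A
compound Poisson process has no drift and may vanish identically. We use the
following conditions.

\smallskip
(RD): $X$ has resolvent densities, i.e., $U$ is absolutely continuous.

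(TD): $X$ has transition densities, i.e., $\rho_t$ is absolutely continuous
for all $t>0$.

(SYM): $X$ is symmetric.

(KF): $|{\rm Im}\,\psi|\le c(1+{\rm Re}\,\psi)$ for some constant $c$.

(R): $|{\rm Im}\,\psi|\le(1+{\rm Re}\,\psi)f(1+{\rm Re}\,\psi)$ for some
positive increasing $f$ with
$\int_1^\infty(\lambda f(\lambda))^{-1}d\lambda=\infty$.

(E): Every finite measure $\nu$ with
$\int{\rm Re}([1+\psi]^{-1})|\hat\nu|^2dz<\infty$ satisfies
$$
\lim_{\lambda\to\infty}\int_{\R^n}
\frac{\lambda}{\lambda^2+|1+\psi(z)|^2}|\hat\nu(z)|^2dz=0.
$$

\noindent Note that the last four conditions, as stated here, involve only
$\psi$. The theorems of Kanda \cite{Ka76}, Forst \cite{F75} and Rao
\cite{R88}, and the energy criterion of Hu, Sun and Zhang
(\cite[Theorem 5.1]{HSZ15}, \cite[Proposition 2.2]{HS16}), say that
\begin{equation}\label{known}
\mbox{under (RD):}\qquad
{\rm (SYM)}\Rightarrow{\rm (KF)}\Rightarrow{\rm (R)}\Rightarrow{\rm (E)}
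\Leftrightarrow{\rm (H)}.
\end{equation}

Much less is known without (RD). By Silverstein \cite{Si77}, (KF) implies that
a semipolar set is avoided from almost every starting point, which is weaker
than (H). Glover and Rao \cite{GR86} obtained (H) by subordination. Hu and Sun
\cite[Section 3]{HS18} studied sums of L\'evy processes without assuming (RD),
and their work was completed in \cite[Proposition 4.11]{HSW21} as follows:
\begin{equation}\label{cp}
\begin{array}{c}
\mbox{if $X''$ is compound Poisson and independent of $X'$, then}\\
\mbox{$X'+X''$ satisfies (H) if and only if $X'$ does.}
\end{array}
\end{equation}
The general necessary conditions known to us in this setting concern the drift
(see \cite[Section 3.1]{HS21}). There are also two examples in which (H) fails
because the position reveals the time: Gross's Brownian motion (Fitzsimmons
\cite{Fi14}) and a lacunary subordinator of Sun \cite[Section 1.1]{Su26b}.

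We show that (RD) is a consequence of (H). For every real L\'evy process that
is not compound Poisson, and whose L\'evy measure has a finite singular
continuous part, we obtain
$$
\begin{array}{rccl}
\mbox{in general:}&{\rm (H)}&\Leftrightarrow&{\rm (RD)}\mbox{ and }{\rm (E)},\\
\mbox{under (R):}&{\rm (H)}&\Leftrightarrow&{\rm (RD)},\\
\mbox{under (SYM):}&{\rm (H)}&\Leftrightarrow&{\rm (TD)}.
\end{array}
$$
The main step is Theorem \ref{clock}, which shows that the mechanism of the
two examples above is a general feature of singularity. We do not address the
separate problem of replacing (E) by an explicit test.

The closest earlier result to Theorem \ref{clock} belongs to harmonic
analysis. Using Taylor's theory of measure algebras \cite{Ta73}, Brown and
Moran \cite{BM73} proved that a continuous infinite convolution of discrete
measures has either an absolutely continuous power or mutually singular powers
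(see \cite{Br77} for infinitely divisible examples). Theorem \ref{clock} is a
pathwise counterpart in continuous time. It also covers processes that are
singular only for a finite time, as is needed for (H). Our proof does not use
Banach algebras. It combines a zero-one law in the spirit of \cite{HW42},
Mackey's converse to Haar's theorem \cite{Ma57}, and a concentration argument
for the logarithm of the $U$-measure of small balls. Entropy has been used in
questions of singularity since Garsia \cite{Ga63}, and concentration of
information also underlies the work of Salez \cite{Sal24} on cutoff.

The paper has three further sections. Section 2 states the one-dimensional
results and gives an exact series test for (H) for a class of processes with
dyadic jumps. Section 3 contains the theorems on $\R^n$ and the main proofs.
Section 4 deals with unrestricted L\'evy measures: sharpness, sums, and
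generic processes.

\section{(H) for one-dimensional L\'evy processes}

In this section $n=1$, and $\mu=\mu_d+\mu_{ac}+\mu_{sc}$ is the decomposition
of $\mu$ into its discrete, absolutely continuous and singular continuous
parts.

\subsection{Motivation}

If $Q>0$ or $\mu_{ac}$ is infinite, then (TD) holds (cf.\
\cite[Theorem 27.7]{Sa99}). By (\ref{cp}), a finite part of $\mu$ may be
discarded. So when $\mu_{sc}$ is finite, the case not covered by (\ref{known})
is that of an infinite discrete L\'evy measure.

Consider $X_t=\sum_kN_k(t)/k!$, where the $N_k$ are independent Poisson
processes of rate one. For large $k$, $N_k(t)$ is the $k$-th digit of $X_t$ in
the factorial expansion, so the digits of $X_t$ have average $t$. The set of
numbers whose digits have average $1$ is visited at time $1$ and never again,
and (H) fails. For general atoms and rates there are no digits to read.
Nevertheless, singularity alone leads to the same conclusion.

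\subsection{Main results}

\begin{thm}\label{real}
Let $X$ be a L\'evy process on $\R$ with $\mu_{sc}(\R)<\infty$. If $X$
satisfies (H), then $X$ is compound Poisson or has resolvent densities.
Consequently, $X$ satisfies (H) if and only if either it is compound Poisson,
or both (RD) and (E) hold.
\end{thm}

The proof is given in Section 3.3.

\begin{cor}\label{cor}
Suppose that $\mu_{sc}(\R)<\infty$ and that $X$ is not compound Poisson.

(i) If (R) holds, then $X$ satisfies (H) if and only if it has resolvent
densities.

(ii) If $X$ is symmetric, then $X$ satisfies (H) if and only if it has
transition densities.

(iii) If $\liminf_{|z|\to\infty}|\psi(z)|<\infty$, then $X$ does not satisfy
(H).
\end{cor}
{\bf Proof.} Part (i) follows from Theorem \ref{real} and (\ref{known}). For
symmetric processes (RD) and (TD) are equivalent by Fukushima's theorem
\cite[Theorem 4.2.4]{FOT}, which gives (ii). Part (iii) follows from
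$\hat U=(1+\psi)^{-1}$ and the Riemann-Lebesgue lemma.\eop

\subsection{Examples}

\begin{exa}\rm
Let $X_t=\sum_{k\ge1}a_kN_k(t)$, where $0<|a_k|\le q^k$ for some $q<1$, and
the $N_k$ are independent Poisson processes whose rates are bounded and have
infinite sum. Then $X$ does not satisfy (H).

Indeed, given $\varepsilon\in(0,1)$, the law of large numbers provides $t_1>0$
such that, almost surely, $\sum_{k\le l}N_k(t_1)\le\varepsilon l$ for all
large $l$. For such $l$ and all $t\le t_1$, $X_t$ is within distance
$\sum_{k>l}kq^k$ of one of $\binom{l+\lfloor\varepsilon l\rfloor}{l}$ fixed
points. If $\varepsilon$ is small, the number of these points is
$O(q^{-l/2})$. Hence $X$ stays in a fixed Lebesgue null set up to time $t_1$,
and Theorem \ref{real} applies.
\end{exa}

For dyadic jumps we can say exactly how fast the rates must grow.

\begin{pro}\label{dyadic}
Let $X_t=\sum_{k\ge1}2^{-k}(N_k^+(t)-N_k^-(t))$, where the $N_k^\pm$ are
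independent Poisson processes with rates $c_k^\pm\ge0$. Suppose that the
numbers $c_k:=c_k^++c_k^-$ are positive, $\sum_kc_k=\infty$, and
$\limsup_kc_{k+1}/c_k<2$. Then $X$ satisfies (H) if and only if
\begin{equation}\label{series}
\sum_{k\ge1}e^{-tc_k}<\infty\quad\mbox{for every }t>0.
\end{equation}
For nondecreasing $(c_k)$, this means that $c_k/\log k\to\infty$.
\end{pro}
{\bf Proof.} We write $C$ for constants depending only on $X$. By assumption,
$\sum_{j\ge k}2^{k-j}c_j\le Cc_k$ for all $k$.

For $z\in\R$ and $j\ge0$, let $d_j\in(-1/2,1/2]$ be congruent to $2^{-j}z$
modulo $1$. Put $e_k=2d_k-d_{k-1}\in\{-1,0,1\}$. Then
$2^jd_j=d_0+\sum_{k\le j}2^{k-1}e_k$, and this equals $z$ for large $j$. If
$e_k\ne0$, then $|d_k|\ge1/4$. Therefore
$$
{\rm Re}\,\psi(2\pi z)\ge\sum_kc_k|e_k|,\qquad
|\psi(2\pi z)|\le2\pi\sum_jc_j|d_j|\le C\Big(1+\sum_kc_k|e_k|\Big),
$$
so (KF) holds. The points $z$ with a given sequence $(e_k)$ lie in an interval
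of length one. Hence
$\int e^{-t{\rm Re}\,\psi(2\pi z)}dz\le\prod_k(1+2e^{-tc_k})$. Thus
(\ref{series}) implies (TD), and (H) follows from (\ref{known}).

Conversely, suppose that the series diverges at $t_0>0$. By Theorem
\ref{real} it suffices to disprove (RD). Put $\chi_k(x)=e^{i\pi2^kx}$ and
$w_k=\psi(\pi2^k)$. Since $\chi_k(\pm2^{-j})=1$ for $j<k$, we have
$|w_k|\le Cc_k$. There are arbitrarily large $r$ such that $c_k\le r$ for at
least $e^{t_0r/2}$ indices $k$. The corresponding $w_k$ are covered by
$O(r^2)$ sets of diameter one. So there is a set $I$ of
$M=\lceil e^{t_0r/4}\rceil$ indices with $c_k\le r$ and $|w_k-w_l|\le1$ for
$k,l\in I$. Let $F=\sum_{k\in I}\chi_k$. For some $t_1\in(0,1/4]$ independent
of $r$,
$$
|E[F(X_t)]|=\Big|\sum_{k\in I}e^{-tw_k}\Big|\ge\tfrac12Me^{-Ctr}
\ge\tfrac12M^{3/4},\qquad t\le t_1 .
$$
For $k<l$ in $I$,
$$
|\psi(\pi2^k-\pi2^l)-w_k-\overline{w_l}|
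\le\int|1-\chi_k||1-\chi_l|\,d\mu\le Cr2^{k-l}.
$$
Thus the covariance of $\chi_k(X_t)$ and $\chi_l(X_t)$ has modulus at most
$\min\{2,Cr2^{k-l}\}$, and $F(X_t)$ has variance at most $CM\log r$. Let
$A_r=\{|F|\ge M^{3/4}/4\}$. By Chebyshev's inequality, $\rho_t(A_r)\to1$ for
$t\le t_1$ as $r\to\infty$ along the chosen values. But $A_r$ has period one
and, by Parseval's identity, Lebesgue measure at most $16M^{-1/2}$ per period.
So $U$ is not absolutely continuous.\eop

\section{(H) for L\'evy processes on $\R^n$: necessity of resolvent densities}

\subsection{Main results}

The restriction on $\mu_{sc}$ enters only through the following conditions.

\smallskip
(J$_0$): $\delta_y*U\ll U$ for $\mu$-a.e.\ $y$.

(J): $X$ has the law of $X'+X''$, where $X'$ is a L\'evy process satisfying
(J$_0$) and $X''$ is an independent compound Poisson process.
\smallskip

Let $H=V+D$, where $V$ is a linear subspace and $D$ is a countable subgroup of
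$\R^n$. Denote by $\lambda_H$ the sum of the Lebesgue measures on the distinct
cosets of $V$ in $H$, Lebesgue measure on a point being the unit mass. We call
a measure on $\R^n$ {\it flat} if it is absolutely continuous with respect to
some $\lambda_H$. On $\R$, a flat measure is either absolutely continuous or
discrete.

\begin{thm}\label{clock}
Suppose that $X$ satisfies (J$_0$). Then there exist $t_*\in[0,\infty]$ and a
Borel function $\tau:\R^n\to[0,\infty)$ such that $U_{t_*}$ is flat and
$$
P\big(\tau(X_t)=t\wedge t_*\ \mbox{for all}\ t\ge0\big)=1.
$$
\end{thm}

\begin{thm}\label{main}
For a L\'evy process $X$ on $\R^n$, the following are equivalent.

(i) $X$ satisfies (H) and (J).

(ii) $X$ has the law of $X^0+X^1$, where $X^1$ is compound Poisson, $X^0$ is
an independent L\'evy process with values in a linear subspace $V$, and either
$V=\{0\}$ or $X^0$ satisfies (RD) and (E) as a process on $V$.
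\end{thm}

The next result imposes no condition on $a$ or $Q$.

\begin{pro}\label{J}
(i) If $\mu$ is discrete, then (J$_0$) holds.

(ii) Suppose that $\mu$ is the sum of a finite measure and of countably many
measures, each absolutely continuous with respect to Lebesgue measure on some
affine subspace (points and $\R^n$ included). Then (J) holds.
\end{pro}

\subsection{Proof of Theorem \ref{clock}}

The proof rests on six lemmas, of which only the last assumes (J$_0$). We put
$V_0=\sqrt Q\,\R^n$.

\begin{lem}\label{basic}
(i) For $t>0$ we have $\mu*\rho_t\ll\rho_t$, and $\delta_v*\rho_t\ll\rho_t$
for all $v\in V_0$.

(ii) Let $\sigma$ be a finite measure and let $\kappa,m$ be $\sigma$-finite
measures. If $\kappa*\sigma\ll\sigma$ and $\delta_y*\sigma\ll m$ for
$\kappa$-a.e.\ $y$, then $\delta_y*\sigma\ll\sigma$ for $\kappa$-a.e.\ $y$.
\end{lem}
{\bf Proof.} (i) If $\nu\le\mu$ is finite, then $\rho_t$ has a convolution
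factor proportional to $\sum_jt^j\nu^{*j}/j!$, so $\nu*\rho_t\ll\rho_t$. Now
let $\nu\uparrow\mu$. The second claim holds because $\rho_t$ has a Gaussian
factor equivalent to Lebesgue measure on $V_0$.

(ii) Choose a Borel set $\Lambda$ with $\sigma(\Lambda)=0$ and
$m|_{\Lambda^c}\ll\sigma$. Since $\kappa*\sigma(\Lambda)=0$, we have
$\delta_y*\sigma(\Lambda)=0$ for $\kappa$-a.e.\ $y$.\eop

We say that a bounded real Borel function $f$ on $\R^n$ {\it observes}
$\varphi\in L^\infty(0,\infty)$ if
$$
P(f(X_t)=\varphi(t))=1\quad\mbox{for a.e. }t>0,
$$
and we then call $\varphi$ {\it observable}.

\begin{lem}\label{zeroone}
Let $f$ be a bounded real Borel function. Suppose that $f(\cdot+y)=f$ holds
$U$-a.e., both for $\mu$-a.e.\ $y$ and for every $y\in V_0$. Then $f$ observes
$t\mapsto E[f(X_t)]$.
\end{lem}
{\bf Proof.} By Fubini's theorem, almost every $t$ has the following property:
$f(X_t+y)=f(X_t)$ a.s., for $\mu$-a.e.\ $y$ and for Lebesgue-a.e.\
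$y\in V_0$. Fix such a $t$. By the L\'evy-It\^o decomposition, $X_t=W+Z$ with
$W$ and $Z$ independent. Here $W$ has a Gaussian density on $V_0$, and $Z$ is
a function of a Poisson random measure of intensity $t\mu$. Adding a point $y$
to this measure changes $Z$ into $Z+y$.

Let $W'$ be an independent copy of $W$. Given $(W,Z)$, the vector $W'-W$ has a
density on $V_0$, so $f(X_t)=f(W'+Z)$ a.s. Hence $f(X_t)=h(Z)$ a.s., where
$h(z)=E[f(W+z)]$. For $\mu$-a.e.\ $y$ we have
$h(Z+y)=E[f(X_t+y)\,|\,Z]=h(Z)$ a.s. The Poincar\'e inequality for Poisson
functionals \cite[Theorem 18.7]{LP18} gives
$$
{\rm Var}\,h(Z)\le t\int E[(h(Z+y)-h(Z))^2]\,\mu(dy)=0,
$$
which proves the lemma.\eop

\begin{lem}\label{paths}
(i) Suppose that $f$ observes $\varphi$, and put
$$
u(x)=\int f(x+y)\,U(dy),\qquad\Phi(s)=\int_0^\infty e^{-t}\varphi(s+t)\,dt .
$$
Then, almost surely, $u(X_s)=\Phi(s)$ for all $s\ge0$.

(ii) At least one of the following statements holds.

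(a) There is a Borel function $\tau\ge0$ such that, almost surely,
$\tau(X_t)=t$ for all $t\ge0$.

(b) There exist $s\ge0$ and $p>0$ such that every observable $\varphi$
satisfies $\varphi(t+p)=\varphi(t)$ for a.e.\ $t>s$.
\end{lem}
{\bf Proof.} (i) For fixed $s$ the identity follows from the Markov property.
The function $\Phi$ is continuous. The Borel function $u$ is a difference of
bounded 1-excessive functions, so $s\mapsto u(X_s)$ is a.s.\ right continuous
\cite[Theorem II.2.12]{BG68}.

(ii) Suppose first that the functions $\Phi$ arising in (i) separate the
points of $[0,\infty)$. By Lindel\"of's theorem, countably many of them do.
Call these $\Phi_j$, with corresponding functions $u_j$. The map
$\Psi=(\Phi_j)_j:[0,\infty)\to\R^{\mathbf N}$ is continuous and injective, so
its image is $\sigma$-compact and its inverse is Borel. Extend $\Psi^{-1}$ by
$0$. Then (a) holds with $\tau=\Psi^{-1}\circ(u_j)_j$.

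Otherwise there are $s\ge0$ and $p>0$ with $\Phi(s)=\Phi(s+p)$ for every
$\Phi$. If $f$ observes $\varphi$ and $h\ge0$, then $x\mapsto E[f(x+X_h)]$
observes $\varphi(\cdot+h)$. Hence $\Phi(s+h)=\Phi(s+p+h)$ for all $h\ge0$.
Since $\varphi=\Phi-\Phi'$ a.e., (b) holds.\eop

Denote by $B(x,r)$ the closed ball with center $x$ and radius $r$, and define
$$
L_k(x)=\log U(B(x,1/k))\in[-\infty,0],\qquad k\ge1.
$$
These Borel functions are finite $U$-a.e.

\begin{lem}\label{ball}
For every finite measure $\alpha\ll U$,
$$
\lim_{K\to\infty}\ \sup_{k\ge1,\,y\in\R^n}\alpha\{x:L_k(x+y)-L_k(x)>K\}=0 .
$$
\end{lem}
{\bf Proof.} Let $r=1/k$. By Fubini's theorem,
$$
\int e^{L_k(x+y)-L_k(x)}U(dx)=\int U(dz)\int_{B(z-y,r)}\frac{U(dx)}{U(B(x,r))}.
$$
A ball of radius $r$ is covered by $C_n$ Borel sets of diameter at most $r$,
where $C_n$ depends only on $n$. If $x$ lies in such a set $A$, then
$U(B(x,r))\ge U(A)$. So the inner integral is at most $C_n$, and the sets in
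the statement have $U$-measure at most $C_ne^{-K}$. The claim follows from
$\alpha\ll U$.\eop

\begin{lem}\label{mackey}
Let $\sigma$ be a probability measure on $\R^n$ such that
$\delta_y*\sigma\ll\sigma$ for $\sigma$-a.e.\ $y$. Then $\sigma$ is flat.
\end{lem}
{\bf Proof.} Let $\tilde\sigma$ be the image of $\sigma$ under $x\mapsto-x$,
and let $m=\sigma*\tilde\sigma$. Let $H$ be the group of all $y$ such that
$\delta_y*m\ll m$ and $\delta_{-y}*m\ll m$. We have $\delta_y*m\ll m$ if and
only if the total mass of $(\delta_y*m-Km)^+$ tends to $0$ as $K\to\infty$.
This mass is lower semicontinuous in $y$, so $H$ is a Borel set. If
$\delta_y*\sigma\ll\sigma$, then also $\delta_{-y}*\tilde\sigma\ll\tilde\sigma$,
and hence $y\in H$. Thus $\sigma(H)=m(H)=1$.

Mackey's theorem \cite[Theorem 7.1]{Ma57} states that an analytic Borel group
carrying a quasi-invariant probability measure has a second countable, locally
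compact group topology which generates its Borel sets. We give $H$ this
topology. Being quasi-invariant, $m$ is equivalent to Haar measure on $H$. The
inclusion $H\to\R^n$ is a Borel homomorphism between Polish groups, hence
continuous. By the structure theorem \cite[Theorem 2.4.1]{Ru62}, $H$ has an
open subgroup which is the product of some $\R^l$ and a compact group. The
compact factor is trivial, since $\R^n$ has no nontrivial compact subgroup.
The factor $\R^l$ is mapped linearly onto a subspace $V$, which has countable
index in $H$. Therefore $\lambda_H$ is a Haar measure on $H$, and
$m\ll\lambda_H$.

It remains to check that $\sigma\ll m$. If
$m(\Lambda)=\int\sigma(\Lambda+y)\,\sigma(dy)=0$, then $\sigma(\Lambda+y)=0$
for some $y$ with $\delta_y*\sigma\ll\sigma$. Hence
$\sigma(\Lambda)=\delta_y*\sigma(\Lambda+y)=0$.\eop

The next lemma is the key one. Its idea is as follows. For suitable
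independent copies $Y$ and $Y'$, Lemma \ref{ball} says that $L_k(Y+Y')$ cannot
be much larger than the smaller of $L_k(Y)$ and $L_k(Y')$. If time cannot be
observed, it cannot be much smaller on average either. This forces $L_k(Y)$ to
be nearly constant.

\begin{lem}\label{key}
Suppose that (J$_0$) and statement (b) of Lemma \ref{paths} hold. Then $U_s$
is flat.
\end{lem}
{\bf Proof.} Let $\zeta,\zeta'$ be independent random times whose common
density equals $p^{-1}2^{-j-1}$ on $(s+jp,s+(j+1)p]$ for $j\ge0$. Put
$\sigma=\int\rho_t\,P(\zeta\in dt)$. Then $\sigma$ is equivalent to $U_s$, and
$\sigma*\sigma=\int\rho_t\,P(\zeta+\zeta'\in dt)\ll\sigma$. Let $Y,Y'$ be
independent with law $\sigma$. Both $\zeta$ and $\zeta+\zeta'$ exceed $s$ and
are uniformly distributed modulo $p$. So if $f$ observes some $\varphi$, then
(b) gives
\begin{equation}\label{mean}
E[f(Y+Y')]=E[\varphi(\zeta+\zeta')]=E[\varphi(\zeta)]=E[f(Y)].
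\end{equation}
Let $\ell_k$ be a median of $L_k(Y)$, let $(b_k)$ be any positive sequence
tending to $\infty$, and define
$$
f_k=\arctan\big((L_k-\ell_k)/b_k\big),
\qquad\mbox{with }\arctan(-\infty)=-\pi/2 .
$$

{\it Step 1.} We show that
\begin{equation}\label{step1}
E[f_k(Y+Y')-f_k(Y)]\to0 .
\end{equation}
Every subsequence of $(f_k)$ has a further subsequence converging weak$^*$ in
$L^\infty(U)$ to a bounded Borel function $f$. The laws of $Y$ and $Y+Y'$ are
absolutely continuous with respect to $U$. So, by (\ref{mean}), it suffices to
show that any such $f$ satisfies the assumption of Lemma \ref{zeroone}.

Let $y$ satisfy $\delta_y*U\ll U$. By (J$_0$) and Lemma \ref{basic}(i), this
covers $\mu$-a.e.\ $y$ and every $y\in V_0$. Apply Lemma \ref{ball} to
$\alpha=U$ with the shift $y$, and to $\alpha=\delta_y*U$ with the shift $-y$.
We get
$$
\lim_{K\to\infty}\sup_kU\{x:|L_k(x+y)-L_k(x)|>K\}=0 .
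$$
Since $b_k\to\infty$, it follows that $f_k(\cdot+y)-f_k\to0$ in $L^1(U)$. For
any Borel set $A$ we have $\delta_y*(U|_A)\ll U$, and so
$\int_Af_k(x+y)\,U(dx)\to\int_Af(x+y)\,U(dx)$ along the subsequence. Hence
$f(\cdot+y)=f$ holds $U$-a.e., as required.

{\it Step 2.} We show that
\begin{equation}\label{step2}
\big(L_k(Y)-L_k(Y+Y')\big)/b_k\to0\quad\mbox{in probability}.
\end{equation}
Conditioning on $Y'$ and applying Lemma \ref{ball} to $\alpha=\sigma$, we get
$$
\lim_{K\to\infty}\sup_kP\big(L_k(Y+Y')-L_k(Y)>K\big)=0 .
$$
So the positive part of $f_k(Y+Y')-f_k(Y)$ tends to $0$ in $L^1(P)$. By
(\ref{step1}), so does the negative part. The same holds with $Y$ and $Y'$
interchanged, and therefore $E|f_k(Y)-f_k(Y')|\to0$. Now $0$ is a median of
$f_k(Y)$, so it minimizes $c\mapsto E|f_k(Y)-c|$. By independence,
$$
E|f_k(Y)|\le E|f_k(Y)-f_k(Y')|\to0 .
$$
Thus $f_k(Y)$ and $f_k(Y+Y')$ both tend to $0$ in probability, which gives
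(\ref{step2}).

{\it Step 3.} Let $\Gamma$ be the Borel set of pairs $(x,y)$ such that
$x\in{\rm supp}\,U$ and $L_k(x)-L_k(x+y)\to+\infty$. Suppose that
$P((Y,Y')\in\Gamma)>0$. By Egorov's theorem, there would be a sequence
$b_k\to\infty$ and an event of positive probability on which
$L_k(Y)-L_k(Y+Y')\ge b_k$ for all large $k$. This contradicts (\ref{step2}),
because $(b_k)$ was arbitrary. Hence $\sigma\{x:(x,y)\in\Gamma\}=0$ for
$\sigma$-a.e.\ $y$.

Fix such a $y$ and a Borel set $\Lambda$ with $U(\Lambda)=0$. By the
differentiation theorem for Radon measures \cite[Theorem 2.12]{Mat95},
$$
\lim_{r\downarrow0}\frac{U(B(z,r))}{\delta_y*U(B(z,r))}=0
\quad\mbox{for $\delta_y*U$-a.e. }z\in\Lambda .
$$
In other words, $(x,y)\in\Gamma$ for $U$-a.e.\ $x\in\Lambda-y$. Since
$\sigma\ll U$, we get $\sigma(\Lambda-y)=0$. Thus $\delta_y*\sigma\ll U$ for
$\sigma$-a.e.\ $y$. By Lemma \ref{basic}(ii) with $\kappa=\sigma$ and $m=U$,
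the assumption of Lemma \ref{mackey} holds. Hence $\sigma$ is flat, and so is
$U_s$.\eop

\noindent{\bf Proof of Theorem \ref{clock}.} In case (a) of Lemma \ref{paths}
we take $t_*=\infty$. In case (b), Lemma \ref{key} gives $U_s\ll\lambda_H$ for
some $H$. The measures $U*U_s$, $\mu*U_s$ and $\delta_v*U_s$ $(v\in V_0)$ are
absolutely continuous with respect to $U_s$, so they are carried by $H$. As
$H$ is a group, it carries $U$ and $\mu$, and it contains $V_0$.

Choose a Borel set $\Lambda$ with $\lambda_H(\Lambda)=0$ and
$U|_{\Lambda^c}\ll\lambda_H$. Let $y\in H$ satisfy $\delta_y*U\ll U$.
Translation by $y$ preserves $\lambda_H$, so $\delta_y*(U|_{\Lambda^c})$ does
not charge $\Lambda$. For the same reason $U((\Lambda+y)\setminus\Lambda)=0$,
so $\delta_y*(U|_\Lambda)$ does not charge $\Lambda^c$. Thus
$1_\Lambda(\cdot+y)=1_\Lambda$ holds $U$-a.e. By Lemma \ref{zeroone},
$1_\Lambda$ observes $\varphi(t)=\rho_t(\Lambda)$. In particular,
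$\varphi\in\{0,1\}$ a.e.

Let $t_*\le s$ be the essential infimum of the set $\{\varphi=0\}$. For
$t'>t_*$, put
$$
\alpha=\int_0^{t'}1_{\{\varphi(t)=0\}}e^{-t}\rho_t\,dt .
$$
Then $0\ne\alpha\le U|_{\Lambda^c}$. Since $U$ is carried by $H$, we get
$U_{t'}\ll\alpha*U\ll\lambda_H$. Letting $t'\downarrow t_*$, we find that
$U_{t_*}\ll\lambda_H$ and $\varphi=1_{(0,t_*)}$ a.e. By Lemma \ref{paths}(i),
almost surely $u(X_t)=1-e^{-(t_*-t)^+}$ for all $t\ge0$. So we may take
$\tau=(t_*+\log(1-u))^+$.\eop

\subsection{Proofs of the remaining results}

For a Borel set $A$, let $T_A=\inf\{t>0:X_t\in A\}$.

\begin{lem}\label{visit}
Suppose that, with positive probability, $0<T_A<\infty$, $X_{T_A}\in A$, and
$X$ avoids $A$ during some interval $(T_A,T_A+\varepsilon)$. Then $X$ does not
satisfy (H).
\end{lem}
{\bf Proof.} Let $A^r$ be the set of points that are regular for $A$. By the
strong Markov property, $X_{T_A}\notin A^r$ a.s.\ on the event in question. So
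$A\setminus A^r$ is not polar. It is semipolar by
\cite[Proposition II.3.3]{BG68}.\eop

\noindent{\bf Proof of Theorem \ref{main}.} (i) $\Rightarrow$ (ii). By
(\ref{cp}) we may assume that $X$ itself satisfies (J$_0$). Take $t_*$ and
$\tau$ from Theorem \ref{clock}. If $0<t<t_*$, then $X$ visits $\{\tau=t\}$ at
time $t$ and at no other time, contrary to Lemma \ref{visit}. Hence $t_*=0$,
and $U\ll\lambda_H$ for some $H=V+D$.

Let $\pi$ be the orthogonal projection onto $V^\perp$. For a.e.\ $t$, the
vector $\pi X_t$ lies a.s.\ in the countable set $\pi D$. By
\cite[Theorem 27.4]{Sa99}, the L\'evy process $\pi X$ has no Gaussian part and
has a finite L\'evy measure. Its drift vanishes, since otherwise it would
spend positive time outside $\pi D$ before its first jump. Thus
$\mu(\R^n\setminus V)<\infty$. If $X^1$ is the sum of the jumps of $X$ lying
outside $V$, then $X^0=X-X^1$ stays in $V$ and is independent of $X^1$. Since
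$P(X^1_t=0)>0$, the law of $X^0_t$ is absolutely continuous with respect to
$\rho_t$. So $X^0$ satisfies (RD) on $V$. By (\ref{cp}) it satisfies (H) on
$\R^n$, hence on $V$. If $V\ne\{0\}$, then (E) follows from (\ref{known}).

(ii) $\Rightarrow$ (i). By (\ref{known}), or trivially if $V=\{0\}$, $X^0$
satisfies (H) on $V$. It never leaves the coset of $V$ in which it starts, so
it satisfies (H) on $\R^n$. By (\ref{cp}), so does $X$. Finally, $X^0$
satisfies (J$_0$) by Lemma \ref{basic}, applied with $\kappa$ its L\'evy
measure and $m$ the Lebesgue measure on $V$.\eop

\noindent{\bf Proof of Proposition \ref{J}.} Part (i) follows from Lemma
\ref{basic}(i). For (ii), write $\mu$ as a finite measure plus $\sum_j\mu_j$,
where $\mu_j$ is finite and absolutely continuous on $x_j+V_j$, and $V_j$ is a
linear subspace. The subspaces $V$ with
$\sum_{j:V_j\not\subset V}\mu_j(\R^n)<\infty$ form a nonempty family that is
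closed under finite intersections. Let $V$ be its smallest member. After
removing a compound Poisson process, we may assume that $\mu=\sum_j\mu_j$ and
that $V_j\subset V$ for all $j$. We prove (J$_0$) in this case.

Mark the jumps so that those with mark $j$ have intensity $\mu_j$, and fix
$t>0$. The subspaces $V_j$ whose marks occur before time $t$ a.s.\ span $V$.
Indeed, their span has only countably many possible values, and for each
proper subspace $V'$ of $V$ the marks with $V_j\not\subset V'$ have infinite
total rate.

Let $j_1,\dots,j_l$ be distinct marks with $V_{j_1}+\dots+V_{j_l}=V$, and
consider the event that all of them occur before time $t$. The sum of the
first jumps with these marks has a law $\alpha$ that is absolutely continuous
on a coset of $V$. The distribution of $X_t$ on this event has the form
$\alpha*\beta$. If $\gamma$ is the standard Gaussian measure on $V$, then
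$\alpha\ll\gamma*\alpha$, so
$\alpha*\beta\ll\gamma*\alpha*\beta\le\gamma*\rho_t$. These events are
countable in number and their union has probability one. Hence
$\rho_t\ll\gamma*\rho_t$, and $U\ll\gamma*U$. For $y\in x_j+V_j$ it follows
that $\delta_y*U\ll\delta_{x_j}*\gamma*U$. Now apply Lemma \ref{basic} with
$\kappa=\mu$ and $m=\sum_j2^{-j}\delta_{x_j}*\gamma*U$.\eop

\noindent{\bf Proof of Theorem \ref{real}.} Condition (J) holds by Proposition
\ref{J}(ii). If $X$ satisfies (H), then Theorem \ref{main}(ii) holds with
$V=\{0\}$ or $V=\R$. In the first case $X$ is compound Poisson. In the second,
let $U^0$ be the analogue of $U$ for $X^0$, and let $\nu$ be the L\'evy
measure of $X^1$. Then $U\ll\sum_{j\ge0}U^0*\nu^{*j}/j!$, so (RD) holds. The
last assertion follows from (\ref{known}) and the fact that compound Poisson
processes satisfy (H).\eop

\section{(H) for L\'evy processes: no restriction on the L\'evy measure}

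\subsection{Main results}

Let $G$ be the symmetric pure jump L\'evy process on $\R$ with L\'evy measure
$\sum_{k\ge1}(\delta_{1/k!}+\delta_{-1/k!})$.

\begin{thm}\label{sub}
Let $S$ be a subordinator independent of $G$, and let $X_t=G_{S_t}$. Then $X$
is symmetric and has no resolvent densities. Moreover, $X$ satisfies (H) if
and only if $S$ does.
\end{thm}

If $S$ is stable of index $1/2$, then $X$ satisfies (H) and has an infinite
L\'evy measure. So the assumption on $\mu_{sc}$ in Theorem \ref{real} cannot
be dropped. Without it, deciding (H) for symmetric processes is at least as
hard as deciding it for all subordinators. The same assumption governs
symmetric sums.

\begin{cor}\label{sums}
Let $X_1$ and $X_2$ be independent symmetric L\'evy processes on $\R$, both
satisfying (H). If the L\'evy measure of $X_1$ has a finite singular
continuous part, then $X_1+X_2$ satisfies (H). Without this assumption,
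$X_1+X_2$ may fail (H).
\end{cor}

Finally, identify a real L\'evy process with the law of $X_1$. The infinitely
divisible laws form a Polish space under weak convergence. In the sense of
category, the opposite of Getoor's conjecture holds.

\begin{thm}\label{generic}
The L\'evy processes on $\R$ that fail (H) form a residual set. The same is
true within the class of symmetric processes and within the class of
subordinators.
\end{thm}

\subsection{Proofs}

\begin{lem}\label{forever}
Let $X$ be a L\'evy process on $\R$ with an infinite discrete L\'evy measure,
such that $\psi(2\pi\,l!)\to0$ as $l\to\infty$. Then $t_*=\infty$ in Theorem
\ref{clock}.
\end{lem}
{\bf Proof.} Theorem \ref{clock} applies by Proposition \ref{J}(i). Let
$s<\infty$. The measure $U_s$ has no atoms by \cite[Theorem 27.4]{Sa99}. It is
not absolutely continuous, since $\hat U_s(2\pi\,l!)\to e^{-s}$. So it is not
flat.\eop

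\noindent{\bf Proof of Theorem \ref{sub}.} We have
$\psi_G(2\pi\,l!)=2\sum_{k>l}(1-\cos(2\pi\,l!/k!))\to0$. If $\phi$ is the
Laplace exponent of $S$, then $X$ has exponent $\phi\circ\psi_G$. This
function is real and tends to $0$ along the same sequence. So $X$ is symmetric
and (RD) fails.

Glover and Rao \cite{GR86} proved that a standard process, time changed by an
independent subordinator satisfying (H), satisfies (H). This gives one
implication. Now suppose that $S$ fails (H). By \cite[Lemma 2.1]{HSW21} and
translation invariance, there is a thin Borel set $A$ that $S$ hits from $0$
with positive probability. By thinness and the strong Markov property, the
hitting time is a.s.\ positive and, when finite, is a.s.\ an isolated visit to
$A$. By Lemma \ref{forever}, there is a Borel function $\tau$ such that a.s.\
$\tau(G_t)=t$ for all $t$. Then $\tau(X_t)=S_t$ for all $t$, so $X$ visits
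$\tau^{-1}(A)$ exactly when $S$ visits $A$. By Lemma \ref{visit}, $X$ fails
(H).\eop

\noindent{\bf Proof of Corollary \ref{sums}.} Under the stated assumption,
Corollary \ref{cor}(ii) shows that $X_1$ is compound Poisson or satisfies
(TD). In the first case we apply (\ref{cp}). In the second case $X_1+X_2$
satisfies (TD), and we apply (\ref{known}).

By \cite[Theorem 1.3]{Su26b}, there are independent subordinators $S^1,S^2$
satisfying (H) whose sum fails (H). Let $X_1,X_2$ be independent and
distributed as $G_{S^1},G_{S^2}$. Comparing exponents, we see that $X_1+X_2$
has the law of $G_{S^1+S^2}$. The second assertion now follows from Theorem
\ref{sub}.\eop

\noindent{\bf Proof of Theorem \ref{generic}.} Let $O_j$ be the set of
processes for which some continuous $f_j:\R\to[0,1]$ satisfies
$$
\int_0^\infty e^{-t}E|f_j(X_t)-e^{-t}|\,dt<2^{-j}.
$$
Weak convergence of $\rho_1$ implies that of every $\rho_t$, so $O_j$ is open.
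It contains every process covered by Lemma \ref{forever}, because $e^{-\tau}$
can be approximated in $L^1(U)$ by continuous functions. Compound Poisson
processes with finitely many rational jump sizes are dense (cf.\
\cite[Corollary 8.8]{Sa99}). Add to such a process an independent pure jump
process with L\'evy measure $\sum_{k>K}\delta_{1/k!}$. The sum is covered by
Lemma \ref{forever}, and it tends to the original process as $K\to\infty$.
Hence $O_j$ is dense.

If $X\in\bigcap_jO_j$, then $\limsup_jf_j$ observes $e^{-t}$. By Lemma
\ref{paths}(i), there is a Borel function $u$ such that a.s.\
$u(X_t)=e^{-t}/2$ for all $t$. Lemma \ref{visit}, applied to $\{u=1/4\}$,
shows that (H) fails. The argument works unchanged in the closed class of
subordinators. In the closed class of symmetric processes, we use symmetric
approximations.\eop

\end{document}
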